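\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Vlasov--Navier--Stokes with reflecting walls]{Global existence and monokinetic relaxation for the Vlasov--Navier--Stokes system with reflecting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
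We study the Vlasov--Navier--Stokes system for a spray of particles that are reflected specularly by the walls. The domain is two- or three-dimensional, and may be bounded, exterior, or the whole space. For data with bounded particle speeds and small initial dissipation, we prove that solutions exist globally, that the particle density stays bounded in $L^p$ for every $p<\infty$, and that the spray becomes monokinetic. In bounded domains and in the whole space, the density also stays bounded in $L^\infty$. In bounded domains, the solution converges exponentially to a state of rest. In 2D, the fluid velocity may be arbitrarily large if the spray is dilute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A thin spray is a cloud of small droplets or dust grains carried by a fluid. The particles occupy a negligible volume, but they are heavy enough to exchange momentum with their surroundings. The standard description \cite{Wil} combines a kinetic equation for the particles with the Navier--Stokes equations (NSE), the two being coupled by a drag force. The result is known as the Vlasov--Navier--Stokes system. Drag dissipates energy, and nothing in the model disperses the particle velocities. One therefore expects the spray to become \emph{monokinetic}, meaning that its distribution concentrates to a Dirac mass in velocity, while its spatial density remains spread out.

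The mathematical theory began with bounded containers whose walls reflect the particles. Global weak solutions were constructed by Anoshchenko and Boutet de Monvel-Berthier \cite{AB}, and by Hamdache \cite{Ham} for a Stokes fluid; see also \cite{BDGM,Yu}. The large-time behavior was discussed in \cite{Ham} and, for related models, by Jabin \cite{Jab}. Choi and Kwon \cite{CK} proved exponential relaxation on the torus, \emph{assuming} that the particle density $\rho$ is bounded in $L^{3/2}$ uniformly in time. Such a bound is the heart of the problem, since the distribution function itself grows exponentially. Han-Kwan, Moussa, and Moyano \cite{HMM} established it on the torus for data close to equilibrium. Their method was carried over to $\R^3$ by Han-Kwan \cite{HK} and Danchin \cite{Dan}, for velocities with extra decay at low frequencies. Absorbing walls were treated by Ertzbischoff, Han-Kwan, and Moussa \cite{EHM} and by Ertzbischoff \cite{Ert}. On $\T^2$, Danchin and Shou \cite{DSh} obtained algebraic relaxation for large data, and exponential relaxation for dilute sprays. For carrier fluids of variable density, see \cite{LSZ,Inh}.

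The density bounds in these works come from a change of variables in the style of Bardos and Degond \cite{BD}. The present velocity of a particle is replaced by its initial velocity, and the Jacobian is controlled by $\int_0^\infty\norm{\nabla u}_{L^\infty}\,dt$, where $u$ is the fluid velocity. Two basic situations lie outside the reach of this argument. The first is the original one of reflecting walls. The billiard flow is singular at grazing collisions, the number of collisions is unbounded, and the change of variables is lost. To our knowledge, neither a uniform density bound nor convergence to a limiting profile was known here, even for small data in a ball. The second is that of general finite-energy flows in the plane or around an obstacle, where $\nabla u$ need not decay fast enough to be integrable in time. In this article, we treat both situations at once.

We use a scheme that Jang, Jayanti, and Kukavica \cite{JJK} devised for Pitaevskii's model of superfluidity. There, the density has a source of indefinite sign, which has to be controlled along characteristics for all time. They run a hierarchy of energy estimates in which the density is never differentiated, bound the higher-order dissipation on each interval $[t,2t]$, and sum over dyadic intervals. The decay of the dissipation thus compensates for a factor that is not integrable in time. We apply this scheme to the drag force, which drives the compression of the spray.

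Two further observations make it work. First, incompressibility removes the linear term from the rate of compression, so that \emph{square} integrability of $\norm{\nabla u}_{L^\infty}$ suffices. This is a rigorous form of Maxey's approximation for inertial particles \cite{Max}. We prove it with a Riccati equation of the type used in \cite{FFS}. Second, the no-slip condition forces any particle that hits the wall at a late time to be very slow. This lets us ignore every collision but the last, so the billiard flow is never differentiated. The higher-order energy identity that we use is, in the absence of walls, found in \cite{LSZ,Dan}.

\subsection{Notation}
The dimension is $n\in\{2,3\}$. We write $\norm{\cdot}_p$ for the $L^p$ norm on $\Omega$ or on $\Omega\times\R^n$, and $\iint$ for integrals over $\Omega\times\R^n$. The divergence-free fields in $H^1_0(\Omega)$ form the space $H^1_{0,\sigma}$, and they are extended by zero outside $\Omega$. The Leray projector is $\Leray$, and $A=-\Leray\Delta$ is the Stokes operator, with domain $H^2\cap H^1_{0,\sigma}$. The distance $\mathcal W_1$ between two measures of equal mass is defined by duality with $1$-Lipschitz functions.

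For functions of time, we use the norms
\[
\norm{g}_{L^1_{\rm uloc}}:=\sup_{t}\int_t^{t+1}|g|,\qquad
\norm{g}_{L^1+L^2}:=\inf_{g=g_1+g_2}\big(\norm{g_1}_{L^1}+\norm{g_2}_{L^2}\big).
\]
The letter $C$ stands for constants that depend only on $\Omega$ and on the number $N$ in \eqref{data}. Any further dependence is shown by a subscript.

\subsection{Organization of the paper}
Section~\ref{sec:model} contains the model, the theorems, and the setup of the bootstrap argument. The a priori estimates are proved in Section~\ref{sec:apriori}. In Section~\ref{sec:existence}, we construct the solutions and complete the proofs.

\section{Mathematical model and main results}\label{sec:model}

We work under the following assumptions.
\begin{enumerate}
\item The domain $\Omega\subset\R^n$ is open and connected, and its boundary is smooth and compact, possibly empty. Thus, $\Omega$ is bounded, exterior, or equal to $\R^n$. No convexity is required.
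\item The particles are identical, do not collide with each other, and feel a linear drag. All physical constants are equal to one.
\item The fluid sticks to the walls, and the particles are reflected specularly.
\end{enumerate}
The distribution function $f(t,x,v)\ge0$ and the fluid velocity $u(t,x)$ satisfy
\begin{align}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((u-v)f\big)&=0,\tag{VLA}\label{VLA}\\
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P&=F:=\int_{\R^n}f\,(v-u)\,dv,\tag{NSE}\label{NSE}\\
\nabla\cdot u&=0,\tag{DIV}
\end{align}
with initial data $(f_0,u_0)$. Let $\nu$ be the outer normal, and set $v^*:=v-2(v\cdot\nu)\nu$. The boundary conditions are
\begin{equation}\tag{BC}
u(t,x)=0,\qquad f(t,x,v)=f(t,x,v^*),\qquad x\in\partial\Omega.
\end{equation}
The particle density and current are $\rho:=\int f\,dv$ and $j:=\int vf\,dv$. The energy $E$ and the dissipation $D$ are
\[
E:=\frac12\norm u_2^2+\frac12\iint f|v|^2,\qquad
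D:=\norm{\nabla u}_2^2+K,\qquad K:=\iint f|v-u|^2,
\]
with initial values $E_0$ and $D_0$. Finally, we set
\[
\cT:=\partial_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v.
\]

\subsection{Solutions and the main theorems}
Specular reflection does not preserve the smoothness of $f$ in general. We therefore use solutions that are strong in $u$ and weak in $f$.

\begin{mydef}[Solutions]\label{def:sol}
A pair $(f,u)$ is a solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(i)] The velocity belongs to $C([0,T];H^1_{0,\sigma})\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$, solves \eqref{NSE}, and has $u(0)=u_0$.
\item[(ii)] The function $f\in L^\infty(0,T;L^1\cap L^\infty)$ is weak-$*$ continuous in time with values in $L^\infty$, vanishes for $|v|$ larger than some constant, and obeys $0\le f(t)\le e^{nt}\norm{f_0}_\infty$.
\item[(iii)] For all $t\in[0,T]$ and all $\phi\in C^1_c([0,T]\times\overline\Omega\times\R^n)$ such that $\phi(\cdot,x,v)=\phi(\cdot,x,v^*)$ for $x\in\partial\Omega$,
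\begin{equation}\label{weak}
\iint f(t)\phi(t)=\iint f_0\,\phi(0)+\int_0^t\!\!\iint f\,\cT\phi .
\end{equation}
\end{enumerate}
A global solution is a solution on every $[0,T]$.
\end{mydef}

\begin{rem}\label{rem:test}
We shall need rougher test functions. Call $\phi$ \emph{admissible} if $\phi=\Phi(t,|v|)+\phi_1$, where $\phi_1$ has zero trace on $\partial\Omega$, and both terms are locally $W^{1,1}$ up to the boundary, with $v$-gradient locally in $L^2$. We can approximate $\Phi$ by smooth radial functions, and $\phi_1$ by smooth functions vanishing near the wall. We can also cut off at large $|x|$, since $f$ has bounded speeds. Hence, \eqref{weak} holds for admissible $\phi$ with $f\phi\in L^\infty_tL^1_{x,v}$ and $f\cT\phi\in L^1_{t,x,v}$. For the same reason, $\iint f\phi$ is non-increasing if $\phi$ is admissible and bounded, with $\cT\phi\le0$.
\end{rem}

We measure the size of the data by a number $N\ge1$, which may be large. Namely, we assume
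\begin{equation}\label{data}
u_0\in H^1_{0,\sigma},\qquad E_0\le N,\qquad \norm{f_0}_1\le N,\qquad 0\le f_0\le N\mathbf 1_{\{|v|\le N\}}.
\end{equation}

\begin{thm}[Global existence and relaxation]\label{thm:main}
There is $\veps_0=\veps_0(N,\Omega)>0$ such that all data satisfying \eqref{data} and
\begin{equation}\label{small}
D_0=\norm{\nabla u_0}_2^2+\iint f_0|v-u_0|^2\le\veps_0
\end{equation}
give rise to a global solution. Every global solution with these data has the following properties, for all $t\ge0$.
\begin{enumerate}
\item[(a)] We have $\norm{\rho(t)}_p\le C_p$ for $1\le p<\infty$. If $\Omega$ is bounded or $\Omega=\R^n$, then also $\norm{\rho(t)}_\infty\le C$.
\item[(b)] For a.e.\ $x$, the function $f(t,x,\cdot)$ is supported in a set of diameter at most $Ce^{-t/2}$.
\item[(c)] We have $D(t)\le C(1+t)^{-1}$ and $\iint f(t)|v|^2\le C(1+t)^{-n/4}$. Moreover, $E(t)\to0$ as $t\to\infty$.
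\item[(d)] If $\Omega$ is bounded, there is $\rho_\infty\in L^\infty(\Omega)$, with the same mass as $f_0$, such that
\[
\norm{u(t)}_{H^1}+\mathcal W_1\big(f(t),\rho_\infty\otimes\delta_{v=0}\big)\le Ce^{-t/C}.
\]
\end{enumerate}
\end{thm}

In two dimensions, the smallness may instead be placed on the particles alone.

\begin{thm}[Large fluid velocities]\label{thm:large}
Let $n=2$. There is $\veps_1=\veps_1(N,\Omega)>0$ such that the conclusions of Theorem~\ref{thm:main} hold for all data satisfying \eqref{data}, $\norm{\nabla u_0}_2\le N$, and $\norm{f_0}_\infty\le\veps_1$.
\end{thm}

\begin{rem}
We do not treat general large data or unbounded initial speeds, and we make no claim of uniqueness. In exterior domains, we do not know whether (a) holds for $p=\infty$.
\end{rem}

\subsection{Significance of the results}
Parts (a) and (d) of Theorem~\ref{thm:main} give, for a closed reflecting container of any shape, the picture established on the torus in \cite{HMM}. In contrast with \cite{EHM,Ert}, the wall removes neither mass nor energy, so it does not help the decay.

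In unbounded domains, neither the mass nor the energy has to be small, and $u_0$ needs no decay beyond finite energy. In $\R^2$, this is outside the range of any argument based on $\nabla u\in L^1(0,\infty;L^\infty)$. Indeed, already for the heat flow, $\int_0^\infty\norm{\nabla e^{t\Delta}u_0}_\infty\,dt$ is comparable to the $\dot B^{-1}_{\infty,1}$ norm of $u_0$, which can be infinite for $u_0\in H^1(\R^2)$.

The square integrability that we use in its place has the right power. For the prescribed strain $u=\alpha(x_1,-x_2)$ with small $\alpha$, the two slow exponents of the particle motion are $\frac12(-1+\sqrt{1\pm4\alpha})$. Their sum is $-2\alpha^2+O(\alpha^4)$, so a cloud contracts at a rate that is quadratic in $\nabla u$.

\subsection{The strategy}
The quantity that governs the particle trajectories is
\[
\ell(t):=\norm{\nabla u(t)}_\infty,\qquad\text{and we set}\qquad I(t):=\int_0^t\ell(s)\,ds .
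\]
For a solution on $[0,T]$, the functions $\ell$, $D$, and $F$ are taken to be zero at times outside $[0,T]$. We first relate $\ell$ to the drag force.

\begin{lem}[The Stokes semigroup]\label{lem:stokes}
With constants depending only on $\Omega$ and the exponents, we have
\begin{align}
\norm{e^{-tA}\Leray g}_r&\le C_{p,r}\,t^{-\frac n2(\frac1p-\frac1r)}\norm g_p,&&t>0,\quad 1<p<\infty,\quad p\le r\le\infty,\label{S1}\\
\norm{\nabla e^{-tA}\Leray g}_\infty&\le C_q\,t^{-\frac12-\frac n{2q}}\norm g_q,&&0<t\le1,\quad n<q<\infty,\label{S2}\\
\norm{\nabla e^{-tA}w}_\infty&\le C\,t^{-\frac34}\norm{\nabla w}_2,&&0<t\le1,\quad w\in H^1_{0,\sigma}.\label{S3}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{S1} is classical in $\R^n$ and in bounded domains. For exterior domains, see \cite{DS1,DS2,MS}, or the summary in \cite[Proposition 2.1]{IKL}. By \cite{FS}, the semigroup is analytic on the solenoidal subspace of $L^q$, and the graph norm of $A$ is equivalent to the $W^{2,q}$ norm. Thus, $\norm{e^{-tA}\Leray g}_{W^{2,q}}\le C_qt^{-1}\norm g_q$ for $t\le1$, and \eqref{S2} follows from the Gagliardo--Nirenberg inequality.

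If $n=3$ or $\Omega$ is bounded, then $\norm w_6\le C\norm{\nabla w}_2$, so \eqref{S3} follows from \eqref{S2} with $q=6$. Otherwise, write $w=\nabla^\perp\psi$ on $\R^2$. Fix a mollifier $\omega$ and a function $\zeta\in C_c^\infty(\R^2)$ equal to one near $\R^2\setminus\Omega$, with $\zeta=0$ if $\Omega=\R^2$. In the exterior case, normalize $\psi$ to have mean zero on a large fixed disc $B$. Since $w$ vanishes on the obstacle, the Poincar\'e inequality gives $\norm\psi_{L^2(B)}\le C\norm{\nabla w}_2$. The field
\[
w_\flat:=\nabla^\perp\big((1-\zeta)\,\omega*\psi\big)=\omega*w-\nabla^\perp(\zeta\,\omega*\psi)
\]
is in the domain of $A$, and
\[
\norm{w-w_\flat}_6+\norm{\nabla w_\flat}_\infty+\norm{\Delta w_\flat}_6\le C\norm{\nabla w}_2 .
\]
We conclude by applying \eqref{S2}, with $q=6$, to
\[
e^{-tA}w=e^{-tA}(w-w_\flat)+w_\flat+\int_0^te^{-sA}\Leray\Delta w_\flat\,ds.\qedhere
\]
\end{proof}

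\begin{lem}[The Lipschitz norm]\label{lem:lip}
Every solution on $[0,T]$ has $\ell\in L^1(0,T)$. There are $c_0,C_0>0$, depending only on $\Omega$, such that if $\sup_{[0,T]}\norm u_6\le c_0$, then
\begin{equation}\label{lip}
\norm\ell_{\cX}\le C_0\Big(\sqrt{D_0}+\norm{\sqrt D}_{\cX}+\big\lVert\norm F_{10/3}\big\rVert_{\cX}\Big)
\end{equation}
for each of the spaces $\cX=L^1$, $L^1+L^2$, and $L^1_{\rm uloc}$.
\end{lem}

\begin{proof}
Let $\kappa(t):=t^{-19/20}\mathbf 1_{(0,1]}(t)$. We apply Duhamel's formula on $[\max(t-1,0),t]$. Using \eqref{S3}, and \eqref{S2} with $q=\frac{10}3$ and $q=6$, we get
\[
\ell(t)\le C\Big(\kappa(t)\sqrt{D_0}+\sqrt{D(t-1)}+\kappa*\big(\norm F_{10/3}+\norm{u\cdot\nabla u}_6\big)(t)\Big),
\]
where $C$ depends only on $\Omega$. By Definition~\ref{def:sol}, $\norm F_{10/3}$ is bounded on $[0,T]$, and $\norm{u\cdot\nabla u}_6\le C\norm u_{H^2}^2$ is integrable. Hence, $\ell\in L^1$. Next, $\norm{u\cdot\nabla u}_6\le c_0\ell$, and convolution with $\kappa$ has norm at most $20$ on $\cX$. For small $c_0$, the convective term is therefore absorbed into the left-hand side.
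\end{proof}

\begin{mydef}[Controlled interval]
Let $\Lambda:=6C_0\sqrt N$. A solution is \emph{controlled} on $[0,T]$ if its restriction to this interval satisfies
\begin{equation}\label{boot}
\sup_{[0,T]}D\le1,\qquad\norm\ell_{L^1_{\rm uloc}}\le\frac1{16},\qquad\norm\ell_{L^1+L^2}\le\Lambda.
\end{equation}
\end{mydef}

Let $a_k:=\int_k^{k+1}\ell$. The last bound in \eqref{boot} implies
\begin{equation}\label{ellfacts}
\sum_ka_k^2\le\Lambda^2,\qquad I(k)\le\Lambda\sqrt k\quad(k=1,2,\dots),\qquad\int_0^T\min(\ell,\ell^2)\le2\Lambda+4\Lambda^2 .
\end{equation}
For the third inequality, note that $\min(\ell,\ell^2)\le2|g_1|+4g_2^2$ whenever $\ell=g_1+g_2$.

The proof now has three steps. We show that \eqref{boot} bounds $\rho$ in $L^p$, for all $p<\infty$, independently of $T$. These bounds give decay of a higher-order dissipation. Summing over dyadic intervals, we then find that $F$ is small in $L^2_tL^{10/3}_x$, and Lemma~\ref{lem:lip} improves \eqref{boot}.

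\section{A priori estimates}\label{sec:apriori}

In this section, $(f,u)$ is any solution on $[0,T]$ with data satisfying \eqref{data}. The upper bound in Definition~\ref{def:sol}(ii) is used only in the form $f(t)\le Ne^{nt}$. In Sections~\ref{sec:density}--\ref{sec:force}, we also assume \eqref{boot}. No constant depends on $T$. We fix a smooth, bounded, non-decreasing function $\beta$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$.

\subsection{Mass and energy estimates}
Taking $\phi=1$ in \eqref{weak} shows that $\norm{\rho(t)}_1=\norm{f_0}_1$. Next, we take $\phi=\frac12|v|^2$, and add the result of testing \eqref{NSE} with $u$. This gives
\begin{equation}\label{energy}
E(t)+\int_0^tD(s)\,ds=E_0\le N.
\end{equation}
We also have
\begin{equation}\label{speed}
f(t,x,v)=0\qquad\text{for }|v|>R(t):=Ne^{-t}+\int_0^te^{s-t}\norm{u(s)}_\infty\,ds .
\end{equation}
Indeed, $\phi=\beta\big(e^t(|v|-R(t))\big)$ is admissible, with $\cT\phi\le0$ and $f_0\,\phi(0)=0$.

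\subsection{Particle density estimate}\label{sec:density}

\subsubsection{Free characteristics}
The zero extension of $u(t)$ is divergence-free and $\ell(t)$-Lipschitz on $\R^n$. Given $(t,x,v)$, let $(X(s),V(s))$ solve
\begin{equation}\label{char}
\dot X=V,\qquad\dot V=u(s,X)-V,\qquad(X,V)(t)=(x,v).
\end{equation}
We call these characteristics \emph{free}, because they pass through the wall without reflection. Their flow from time $s$ to time $t$ is bi-Lipschitz, and it multiplies phase-space volume by $e^{-n(t-s)}$. Set
\[
W(t,x,v):=V(0).
\]

\begin{lem}[Compression is quadratic in $\nabla u$]\label{lem:free}
For $t\in[0,T]$, $x,v,v'\in\R^n$, and $\lambda>0$,
\begin{gather}
e^{t-2I(t)}|v-v'|\le|W(t,x,v)-W(t,x,v')|\le e^{t+2I(t)}|v-v'|,\label{bilip}\\
\big|\{v:|W(t,x,v)|\le\lambda\}\big|\le Ce^{-nt}\lambda^n.\label{volume}
\end{gather}
\end{lem}

\begin{proof}
Mollifying $u$ in $x$ preserves incompressibility and does not increase $\ell$, and the corresponding maps $W$ converge uniformly. We may thus assume that $u$ is smooth in $x$.

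Let $M(s)$ be any matrix function with $\tr M=0$ and operator norm $|M|\le\ell$. Consider the matrix system
\begin{equation}\label{lin}
\dot\xi=\eta,\qquad\dot\eta=M\xi-\eta,\qquad\xi(t)=0,\quad\eta(t)=\Id .
\end{equation}
We solve it with the help of the Riccati equation $\dot Z=-\Id+Z+ZMZ$, $Z(t)=0$. In integral form,
\[
Z(s)=(1-e^{s-t})\Id-\int_s^te^{s-\tau}(ZMZ)(\tau)\,d\tau .
\]
By \eqref{boot}, the function $b(s):=\int_s^\infty e^{s-\tau}\ell(\tau)\,d\tau$ is at most $\frac18$. As long as $|Z|\le2$ on $[s,t]$, we have
\begin{equation}\label{Zbound}
\big|Z(s)-(1-e^{s-t})\Id\big|\le4b(s)\le\tfrac12 .
\end{equation}
By continuity, $Z$ exists on all of $[0,t]$ and satisfies \eqref{Zbound} there. Differentiation shows that the solution of \eqref{lin} is given by
\[
\dot\eta=-(\Id+MZ)\eta,\qquad\xi=-Z\eta .
\]
Consequently,
\begin{equation}\label{eta}
|\eta(0)|\le e^{t+2I(t)},\qquad|\eta(0)^{-1}|\le e^{-t+2I(t)},\qquad
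\det\eta(0)=\exp\Big(nt+\int_0^t\tr(MZ)\,ds\Big).
\end{equation}
Since $\tr M=0$, the multiple of the identity in \eqref{Zbound} does not contribute to the trace. Thus, $|\tr(MZ)|\le4n\,\ell b$. For $s\in[k,k+1]$, we have $b(s)\le\sum_{i\ge0}e^{1-i}a_{k+i}$. The Cauchy--Schwarz inequality and \eqref{ellfacts} then yield
\[
\int_0^t\ell b\le\sum_{i\ge0}e^{1-i}\sum_ka_ka_{k+i}\le5\Lambda^2 .
\]
Hence, $\det\eta(0)\ge e^{nt}/C$.

Now consider the characteristics through $(t,x,v)$ and $(t,x,v')$. Their difference is $(\xi(v-v'),\eta(v-v'))$, where $M(s)$ is the average of $\nabla u(s)$ over the segment joining the two positions. Therefore, \eqref{eta} gives \eqref{bilip}, and $W(t,x,\cdot)$ is injective. With $M(s)=\nabla u(s,X(s))$, we have $\partial_vW=\eta(0)$. The lower bound on the determinant and a change of variables give \eqref{volume}.
\end{proof}

\subsubsection{Collisions with the wall}
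Here we assume that $\partial\Omega\neq\emptyset$, and we write $y(x):=\operatorname{dist}(x,\partial\Omega)$. The no-slip condition gives
\begin{equation}\label{noslip}
|u(t,x)|\le\ell(t)\,y(x).
\end{equation}
Define
\[
r(t):=\frac14+\int_0^te^{(s-t)/2}\ell(s)\,ds,\qquad h(t,x,v):=|v|-r(t)\,y(x).
\]
By \eqref{boot}, we have $\frac14\le r\le\frac12$. The region $\{h>0\}$ consists of particles that are fast compared with their distance to the wall. We show that no particle can enter it, and that the particles inside it slow down almost as they would in a fluid at rest.

\begin{lem}[Particles near the wall are slow]\label{lem:cone}
For each $t\in[0,T]$, we have $f(t)=0$ a.e.\ on the set where $h>0$ and $|v|>Ne^{-t+4I(t)}$.
\end{lem}

\begin{proof}
By \eqref{noslip}, we have $\cT|v|\le\ell y-|v|$. Also, $|\cT y|\le|v|$ and $\ell-\dot r=\frac12(r-\frac14)$. On $\{h>0\}$, it follows that
\[
\cT h\le-(1-r)|v|+(\ell-\dot r)y\le-\frac{ry}2+\frac12\Big(r-\frac14\Big)y\le0 .
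\]
On the same set, $y\le4|v|$. Thus, $\cT|v|\le(4\ell-1)|v|$, which means $\cT(e^{t-4I}|v|)\le0$. The function
\[
\phi:=\beta(h)\,\beta\big(e^{t-4I(t)}|v|-N\big)
\]
therefore satisfies $\cT\phi\le0$ almost everywhere. On the wall, it depends only on $t$ and $|v|$, so it is admissible. Since $f_0\,\phi(0)=0$, Remark~\ref{rem:test} gives $\iint f(t)\phi(t)=0$.
\end{proof}

For $x\in\Omega$, let $t_1=t_1(t,x,v)$ be the last time in $[0,t)$ at which the free characteristic \eqref{char} lies on $\partial\Omega$, if there is such a time.

\begin{lem}[Only the last collision matters]\label{lem:last}
Fix $t\in[0,T]$. For a.e.\ $(x,v)$ with $f(t,x,v)>0$, one of the following holds.
\begin{enumerate}
\item The free characteristic stays in $\Omega$ on $[0,t]$, and $|W(t,x,v)|\le N$.
\item The time $t_1$ exists, and
\begin{equation}\label{last}
|V(t_1)|\le Ne^{-t_1+4I(t_1)},\qquad|W(t,x,v)|\le Ne^{6I(t_1)} .
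\end{equation}
\end{enumerate}
If $\Omega=\R^n$, the first alternative holds for a.e.\ such $(x,v)$.
\end{lem}

\begin{proof}
For $0\le s<t$, let $O_s$ be the open set of $(x,v)$ whose free characteristic stays in $\Omega$ on $[s,t]$. Transporting a function in $C_c^1(O_s)$ by the flow gives an admissible test function on $[s,t]$, which vanishes near the wall and satisfies $\cT\phi=0$. Hence,
\begin{equation}\label{transport}
f(t,x,v)=e^{n(t-s)}f(s,X(s),V(s))\qquad\text{for a.e. }(x,v)\in O_s .
\end{equation}
The case $s=0$ gives the first alternative.

The flow preserves null sets. We may therefore discard, for all rational $s$ at once, the exceptional sets in \eqref{transport} and in Lemma~\ref{lem:cone} at time $s$. Suppose that $t_1$ exists, and let $x_1:=X(t_1)$. Since $u(\cdot,x_1)=0$, the constant $(x_1,0)$ is a free characteristic. By uniqueness for \eqref{char}, we get $V(t_1)\ne0$. Thus, $h(s,X(s),V(s))>0$ for $s>t_1$ close to $t_1$. For such rational $s$, \eqref{transport} and Lemma~\ref{lem:cone} give $|V(s)|\le Ne^{-s+4I(s)}$. Letting $s\downarrow t_1$ proves the first bound in \eqref{last}.

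For the second bound, note that $W(t,x,v)=W(t_1,x_1,V(t_1))$ and $W(t_1,x_1,0)=0$. It remains to apply \eqref{bilip} at time $t_1$.
\end{proof}

\subsubsection{Lebesgue norms of the density}

\begin{lem}[Uniform bounds on the density]\label{lem:density}
For $t\in[0,T]$,
\begin{equation}\label{rho}
\norm{\rho(t)}_p\le C_p\quad(1\le p<\infty),\qquad\norm{\rho(t)}_\infty\le Ce^{18I(t)} .
\end{equation}
If $\Omega=\R^n$, then $\norm{\rho(t)}_\infty\le C$. Moreover, part (b) of Theorem~\ref{thm:main} holds on $[0,T]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:last}, we have $|W|\le Ne^{6I(t)}$ a.e.\ on $\{f(t)>0\}$. Together with $f(t)\le Ne^{nt}$ and \eqref{volume}, this gives the $L^\infty$ bound in \eqref{rho}. By \eqref{bilip}, the velocity support at a.e.\ $x$ has diameter at most $2Ne^{-t+8I(t)}$. This proves (b), because $I(t)\le(t+1)/16$.

For the remaining bounds, we write $\rho(t)=\rho_*+\sum_{k\ge0}\rho_k$. Here, $\rho_*$ is the contribution of the first alternative in Lemma~\ref{lem:last}, and $\rho_k$ is that of the points with $t_1\in[k,k+1)$. By \eqref{volume},
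\[
\norm{\rho_*}_\infty\le C,\qquad\norm{\rho_k}_\infty\le Ce^{18I(k+1)} .
\]
Also, $\norm{\rho_*}_1\le N$. This completes the proof if $\Omega=\R^n$.

In general, we show that $\rho_k$ has small mass. For $s\ge t_1$, the function $|X(s)-x_1|+|V(s)|$ has derivative at most $\ell(s)|X(s)-x_1|$. At the time $s_k:=\min(t,k+1)$, Gr\"onwall's inequality and \eqref{last} therefore give
\[
y(X(s_k))+|V(s_k)|\le\delta_k:=Ne^{-k+4I(k+1)} .
\]
Since $\partial\Omega$ is smooth and compact, the set $\{y\le\delta_k,\ |v|\le\delta_k\}$ has measure at most $C(\delta_k^{n+1}+\delta_k^{2n})$. The flow from $s_k$ to $t$ multiplies this measure by $e^{-n(t-s_k)}$. Using $f(t)\le Ne^{nt}$ again, we obtain
\[
\norm{\rho_k}_1\le Ce^{nk}\big(\delta_k^{n+1}+\delta_k^{2n}\big)\le Ce^{-k+24I(k+1)} .
\]
Interpolation and \eqref{ellfacts} yield
\[
\norm{\rho_k}_p\le C\exp\Big(-\frac kp+24\Lambda\sqrt{k+1}\Big),
\]
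which is summable in $k$ for every $p<\infty$.
\end{proof}

\subsection{Higher-order energy estimate}
We now treat $D$ as an energy in its own right. Its dissipation is
\[
Y^2:=\norm{\partial_tu}_2^2+K+D^2 .
\]
The density enters only through the $L^p$ norms in \eqref{rho}, with $p$ finite.

\subsubsection{The maximum of the velocity}
We claim that, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{uinfty}
\norm{u}_\infty^2\le CY .
\end{equation}
At a fixed time, and for any $\tau>0$, we have
\begin{equation}\label{resolve}
u=e^{-\tau A}u+\int_0^\tau e^{-sA}Au\,ds,\qquad Au=\Leray F-\Leray(\partial_tu+u\cdot\nabla u).
\end{equation}
H\"older's inequality gives $\norm F_{7/4}\le\norm\rho_7^{1/2}\sqrt K\le C\sqrt K$. Also, $\norm u_2+\norm u_6\le C$ by \eqref{energy} and \eqref{boot}. Set $Y_1:=Y+\norm{u\cdot\nabla u}_2$. Then \eqref{S1} leads to
\[
\norm u_\infty\le C\Big(\min\big(\tau^{-\frac n4},\tau^{-\frac n{12}}\big)+\tau^{1-\frac n4}Y_1+\tau^{1-\frac{2n}7}\sqrt K\Big).
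\]
Since $\sqrt K\le\min(1,Y_1)$, we deduce that
\[
\norm u_\infty\le
\begin{cases}
C\big(\tau^{-1/2}+\tau^{1/2}Y_1\big),&\tau\ge1,\\
C\big(\tau^{-1/4}+\tau^{1/4}Y_1\big),&\tau\le1.
\end{cases}
\]
We choose $\tau=Y_1^{-1}$ if $0<Y_1\le1$, and $\tau=Y_1^{-2}$ if $Y_1>1$. If $Y_1=0$, we let $\tau\to\infty$. In all cases,
\[
\norm u_\infty^2\le CY_1\le CY+C\norm u_\infty\sqrt D .
\]
Young's inequality and $D\le Y$ give \eqref{uinfty}.

\subsubsection{The Gr\"onwall inequality step}

\begin{lem}[Algebraic decay of the dissipation]\label{lem:decay}
For $0<t\le T$,
\begin{equation}\label{decay}
D(t)+\int_t^TY^2\le C\min\Big(D_0,\ \frac1t\int_{t/2}^tD\Big)\le C\min\Big(D_0,\frac1t\Big).
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{NSE} with $\partial_tu$ gives
\[
\frac12\frac d{dt}\norm{\nabla u}_2^2+\norm{\partial_tu}_2^2=\int_\Omega F\cdot\partial_tu-\int_\Omega(u\cdot\nabla u)\cdot\partial_tu .
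\]
The function $\frac12|v-u|^2$ equals $\frac12|v|^2$ on the wall, so it is admissible. By \eqref{weak}, $K$ is absolutely continuous, and
\[
\frac12\frac{dK}{dt}+K=-\int_\Omega F\cdot\partial_tu-\iint f\,(v-u)\cdot(v\cdot\nabla u).
\]
We add these identities and write $v=(v-u)+u$ in the last term. The terms containing $F\cdot\partial_tu$ cancel, which leaves
\begin{align*}
\frac12\frac{dD}{dt}+\norm{\partial_tu}_2^2+K
&=-\int_\Omega(u\cdot\nabla u)\cdot\partial_tu-\iint f\,(v-u)\cdot\big((v-u)\cdot\nabla u\big)-\int_\Omega F\cdot(u\cdot\nabla u)\\
&=:J_1+J_2+J_3 .
\end{align*}
By \eqref{uinfty},
\[
|J_1|\le CY^{3/2}D^{1/2}\le\tfrac16Y^2+CD^2 .
\]
Next, $|J_2|\le\ell K$, and $K$ is bounded both by $D$ and by $Y\sqrt D$. Hence,
\[
|J_2|\le\tfrac16Y^2+C\min(\ell,\ell^2)D .
\]
For the third term, we use $\int_\Omega\rho|\nabla u|^2\le\norm\rho_2\,\ell\sqrt D$ to get
\[
|J_3|\le\sqrt K\,\norm u_\infty\Big(\int_\Omega\rho|\nabla u|^2\Big)^{1/2}\le C\sqrt K\,Y^{1/2}\ell^{1/2}D^{1/4}.
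\]
The bound $\sqrt K\le Y$ gives $|J_3|\le\frac16Y^2+C\ell^2D$. The bound $\sqrt K\le Y^{1/2}D^{1/4}$ gives $|J_3|\le\frac16Y^2+C\ell D$. Altogether,
\[
\frac{dD}{dt}+Y^2\le C\big(D+\min(\ell,\ell^2)\big)D .
\]
By \eqref{energy} and \eqref{ellfacts}, the factor in parentheses has integral at most $C$. Gr\"onwall's inequality then yields
\[
D(t)+\int_t^TY^2\le CD(s),\qquad0\le s\le t\le T.
\]
We obtain \eqref{decay} by taking $s=0$, and by averaging over $s\in[t/2,t]$.
\end{proof}

\subsection{The drag force on dyadic intervals}\label{sec:force}
Lemma~\ref{lem:lip} calls for $F$ in $L^q_x$ with $q>n$, which is more than $K$ controls. Interpolation with the bound on the speeds gives such a norm, but only in terms of a power of $Y$ that is smaller than two. To integrate this power in time, we sum over dyadic intervals as in \cite[Section 3.5]{JJK}.

\begin{lem}[Smallness of the drag force]\label{lem:force}
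We have
\begin{equation}\label{force}
\norm F_{10/3}^2\le C\big(Y^{8/7}+Y^2\big)\quad\text{a.e. in }[0,T],\qquad\int_0^T\norm F_{10/3}^2\le CD_0^{1/14}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{uinfty} and \eqref{decay}, we have $\int_0^T\norm u_\infty^4\le C$. Thus, $R(t)\le C$ in \eqref{speed}, and $|v-u|\le C(1+Y^{1/2})$ on the support of $f$. We apply H\"older's inequality in $v$, and then in $x$ with $\frac3{10}=\frac1{70}+\frac27$. This gives
\[
\norm F_{10/3}\le\norm\rho_{50}^{5/7}\Big(\iint f|v-u|^{7/2}\Big)^{2/7}\le C\big(1+Y^{1/2}\big)^{3/7}K^{2/7}.
\]
Since $K\le Y^2$, the first inequality in \eqref{force} follows.

By \eqref{decay}, the integral of $Y^2$ over $[0,T]$ is at most $CD_0$. The integral of $Y^{8/7}$ over $[0,\min(1,T)]$ is then at most $CD_0^{4/7}$. On $Q_k:=[2^k,2^{k+1}]\cap[0,T]$, we have
\[
\int_{Q_k}Y^{8/7}\le2^{\frac{3k}7}\Big(\int_{Q_k}Y^2\Big)^{4/7}
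\le C\,2^{\frac{3k}7}\min\big(D_0,2^{-k}\big)^{4/7}\le C\,2^{-\frac k{14}}D_0^{\frac1{14}},
\]
where we used $\frac47=\frac1{14}+\frac12$. We sum this geometric series and recall that $D_0\le1$.
\end{proof}

\subsection{Ensuring bounded density}\label{sec:closing}
We now assume \eqref{small} in place of \eqref{boot}. Since $D$ is continuous and $\ell\in L^1$, the three quantities in \eqref{boot} depend continuously on the length of the interval. If $\veps_0<1$, the solution is thus controlled for a short time.

On any controlled interval, Lemma~\ref{lem:decay} gives $D\le C\veps_0$. The Gagliardo--Nirenberg inequality then gives $\norm u_6\le C\veps_0^{1/3}$, which is at most $c_0$ for small $\veps_0$. From Lemmas~\ref{lem:lip} and~\ref{lem:force}, together with \eqref{energy}, we get
\[
\norm\ell_{L^1_{\rm uloc}}\le C\veps_0^{1/28},\qquad
\norm\ell_{L^1+L^2}\le C_0\big(\sqrt{\veps_0}+\sqrt N+C\veps_0^{1/28}\big).
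\]
Recall that $\Lambda=6C_0\sqrt N$, where $C_0$ depends only on $\Omega$. For small $\veps_0(N,\Omega)$, each bound in \eqref{boot} is therefore improved by a factor of two. By continuity, every solution is controlled on its whole interval of definition.

For a global solution, Lemmas~\ref{lem:density} and~\ref{lem:decay} now give part (b) of Theorem~\ref{thm:main}, the decay of $D$, and part (a) except for the $L^\infty$ bound in bounded domains. In addition,
\begin{equation}\label{kinetic}
\iint f|v|^2\le2K+2\norm\rho_2\norm u_4^2,\qquad\norm u_4\le C\norm u_2^{1-\frac n4}\norm{\nabla u}_2^{\frac n4}\le CD^{\frac n8},
\end{equation}
so that $\iint f|v|^2\le C(1+t)^{-n/4}$. The remaining assertions depend on the geometry.

\subsubsection{The case of a bounded domain}
By \eqref{kinetic} and the Poincar\'e inequality, we have $E\le CD$. Hence, \eqref{energy} gives $E(t)\le Ne^{-t/C}$. Since $\int_{t/2}^tD\le E(t/2)$, Lemma~\ref{lem:decay} yields
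\[
D(t)+\int_t^\infty Y^2\le Ce^{-t/C}.
\]
By the first inequality in \eqref{force}, we also have $\int_k^{k+1}\norm F_{10/3}^2\le Ce^{-k/C}$. Thus, $\sqrt D$ and $\norm F_{10/3}$ are integrable on $(0,\infty)$. Lemma~\ref{lem:lip}, with $\cX=L^1$, shows that $I(t)\le C$. Now \eqref{rho} gives $\norm{\rho(t)}_\infty\le C$.

We test \eqref{weak} with functions $\psi(x)$ such that $|\nabla\psi|\le1$. For $t\le t'$, this gives
\[
\mathcal W_1\big(\rho(t),\rho(t')\big)\le\int_t^{t'}\!\!\iint f|v|\le\int_t^{t'}\sqrt{2NE}\le Ce^{-t/C}.
\]
Therefore, $\rho(t)$ converges exponentially to a limit $\rho_\infty$, which has the same mass and the same $L^\infty$ bound. Finally,
\[
\mathcal W_1\big(f(t),\rho(t)\otimes\delta_{v=0}\big)\le\iint f(t)|v|\le Ce^{-t/C}.
\]
This proves (d), and completes (a) and (c) for bounded domains.

\subsubsection{The case of an unbounded domain}
It only remains to show that $\norm{u(t)}_2\to0$. We have $\norm F_{4/3}\le\norm\rho_2^{1/2}\sqrt K\le CY$. Moreover, \eqref{kinetic} gives $\norm{u\cdot\nabla u}_{4/3}\le CD^{\frac12+\frac n8}$. By Duhamel's formula and \eqref{S1},
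\[
\norm{u(t)}_2\le\norm{e^{-tA}u_0}_2+C\int_0^t(t-s)^{-\frac n8}\Big(Y(s)+D(s)^{\frac12+\frac n8}\Big)\,ds .
\]
The first term tends to zero by the spectral theorem, since $A$ is non-negative and injective.

By \eqref{decay}, the integral of $Y$ over any dyadic interval is at most $C$. We sum these integrals over $[0,t/2]$, and use the Cauchy--Schwarz inequality on $[t/2,t]$. For $t\ge2$, the contribution of $Y$ is then at most $Ct^{-n/8}\log t$.

Finally, \eqref{decay} and \eqref{energy} show that $g(s):=sD(s)$ is bounded and tends to zero. The contribution of $D$ is a constant multiple of
\[
t^{\frac12-\frac n4}\int_0^1(1-\sigma)^{-\frac n8}\sigma^{-\frac12-\frac n8}\,g(t\sigma)^{\frac12+\frac n8}\,d\sigma ,
\]
which tends to zero by dominated convergence. This completes (c).

\section{Existence of solutions (Proof of Theorems~\ref{thm:main} and~\ref{thm:large})}\label{sec:existence}

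The estimates of Section~\ref{sec:apriori} apply to every solution. It is therefore enough to construct solutions for a short time and to iterate.

\begin{lem}[Local existence]\label{lem:local}
If the data satisfy \eqref{data} and $\norm{\nabla u_0}_2\le N$, there is a solution on an interval $[0,T]$ whose length depends only on $N$ and $\Omega$.
\end{lem}

\subsection{Approximate equations}

\subsubsection{The Vlasov equation}
Let $w$ be a given field that is piecewise continuous in time, with values in $C^2_b(\R^n)$. The linear problem obtained by replacing $u$ with $w$ in \eqref{VLA} has a solution satisfying (ii) and (iii) of Definition~\ref{def:sol}. We recall the classical construction; see \cite{BP,Ham}.

For $\theta\in(0,1)$, impose the condition $f(t,x,v)=\theta f(t,x,v^*)$ on incoming velocities. Start with zero inflow, solve the inflow problem along characteristics, feed the outflow back in through the boundary condition, and repeat. The iterates increase to a solution $f_\theta$. This solution and its traces are bounded by $e^{nt}\norm{f_0}_\infty$. Its mass is at most $\norm{f_0}_1$, and its speeds are at most $N+\int_0^t\norm w_\infty$. For $\phi$ as in (iii), the identity \eqref{weak} holds up to the boundary term
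\[
(1-\theta)\int_0^t\!\int_{\partial\Omega}\int_{v\cdot\nu>0}f_\theta\,\phi\;v\cdot\nu=O(1-\theta).
\]
A weak-$*$ limit as $\theta\to1$ is the desired solution, and it obeys the same bounds.

\subsubsection{The Navier--Stokes equations}
Let $\omega_m$ be standard mollifiers in $x$. We set $u^m=0$ for $t<0$, and define
\[
w^m(t):=\omega_m*u^m\big(t-\tfrac1m\big).
\]
Let $f^m$ solve the linear Vlasov problem with the field $w^m$, and let $u^m$ solve
\[
\partial_tu^m+Au^m=\Leray g^m,\qquad g^m:=j^m-\rho^mw^m-w^m\cdot\nabla w^m,\qquad u^m(0)=u_0.
\]
Owing to the delay, these linear problems can be solved successively on intervals of length $1/m$.

Let $\norm\cdot_{\mathcal E_t}$ be the norm of the space in Definition~\ref{def:sol}(i), taken over $[0,t]$. For $t\le1$, the $L^2$ theory of the Stokes system and Agmon's inequality give
\[
\norm{u^m}_{\mathcal E_t}\le C_1\big(\norm{u_0}_{H^1}+\norm{g^m}_{L^2(0,t;L^2)}\big),\qquad
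\norm{u^m}_{L^4(0,t;L^\infty)}\le C\norm{u^m}_{\mathcal E_t}.
\]
Set $B:=C_1(\norm{u_0}_{H^1}+1)$. Suppose that $\norm{u^m}_{\mathcal E_t}\le B$, and let $t':=\min(t+\frac1m,T)$, where $T\le1$. On $[0,t']$, the speeds of $f^m$ are at most $C$. Thus, $\rho^m$ and $j^m$ are bounded in $L^1\cap L^\infty$, and
\[
\norm{g^m}_{L^2(0,t';L^2)}\le CT^{1/2}+T^{1/4}\norm{w^m}_{L^4(0,t';L^\infty)}\norm{\nabla w^m}_{L^\infty(0,t';L^2)}\le CT^{1/4}.
\]
The same bound holds on the first interval, where $w^m=0$. If $CT^{1/4}\le1$, induction gives $\norm{u^m}_{\mathcal E_T}\le B$ for all $m$.

\subsection{Compactness arguments}
By the Aubin--Lions lemma, a subsequence of $u^m$ converges to some $u$ strongly in $C([0,T];L^2_{\rm loc}(\overline\Omega))$, and weakly in $L^2_tH^2_x\cap H^1_tL^2_x$. The Lions--Magenes lemma gives $u\in C([0,T];H^1_{0,\sigma})$. Moreover, $w^m\to u$ strongly in $L^2_tL^2_{\rm loc}$, and $\nabla w^m\rightharpoonup\nabla u$ weakly in $L^2_{t,x}$.

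By \eqref{weak}, the functions $t\mapsto\iint f^m(t)\phi$ are equicontinuous for every $\phi\in C_c^1(\Omega\times\R^n)$. Along a further subsequence, $f^m(t)$ thus converges weak-$*$ to $f(t)$ for every $t$, and $f$ satisfies (ii). Since the speeds are uniformly bounded, $\rho^m$ and $j^m$ converge weak-$*$ to $\rho$ and $j$. Each nonlinear term is the product of $w^m$ with a weakly convergent sequence. We may therefore pass to the limit, which proves Lemma~\ref{lem:local}.

\subsection{Continuation to all times}
Assume \eqref{data} and \eqref{small}. By Section~\ref{sec:closing}, any solution on $[0,T]$ satisfies
\[
E(T)+\norm{\nabla u(T)}_2+\norm{f(T)}_1+R(T)\le C,\qquad\norm{f(T)}_\infty\le Ne^{nT}.
\]
We restart at time $T$ by means of Lemma~\ref{lem:local}. The two pieces together form a solution, and the time gained is bounded from below while $T$ stays in a bounded set. Iterating, we obtain a global solution. Properties (a)--(d) were proved in Section~\ref{sec:closing}, so Theorem~\ref{thm:main} follows.\qed

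\subsection{Large fluid velocities in two dimensions}
Let the data be as in Theorem~\ref{thm:large}, and consider a solution on an interval $[0,T]$ where $\rho\le1$. Then $\norm F_2^2\le K$. Since $n=2$, the first identity in \eqref{resolve} and \eqref{S1} give $\norm u_\infty^2\le C\norm u_2\norm{Au}_2$. Testing \eqref{NSE} with $Au$, we obtain
\[
\frac d{dt}\norm{\nabla u}_2^2+\frac12\norm{Au}_2^2\le2K+C\norm{\nabla u}_2^4 .
\]
By \eqref{energy} and Gr\"onwall's inequality,
\[
\sup_{[0,T]}\norm{\nabla u}_2^2+\int_0^T\norm u_\infty^4\le C .
\]
In view of \eqref{speed}, there is $N_1=N_1(N,\Omega)\ge N+1$, independent of $T$, such that $R\le N_1-1$ on $[0,T]$. We now define
\[
T_1:=\frac N{\veps_0(N_1,\Omega)},\qquad\veps_1:=\frac{e^{-2T_1}}{\pi N_1^2}.
\]
As long as $t\le T_1$ and $R\le N_1$, we have $\rho\le\pi N_1^2e^{2t}\veps_1\le1$. By the continuity of $R$, the above bounds hold for every solution up to time $T_1$. Lemma~\ref{lem:local} then provides a solution on $[0,T_1]$.

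By \eqref{energy}, there is $t_0\le T_1$ with $D(t_0)\le\veps_0(N_1,\Omega)$. At this time, \eqref{data} holds with $N_1$ in place of $N$, and Theorem~\ref{thm:main} continues the solution globally. Furthermore, every global solution has such a time $t_0$, and it satisfies $f(t)\le e^{2(t-t_0)}$ for $t\ge t_0$. Hence, Section~\ref{sec:apriori} applies to it from time $t_0$ onward. On $[0,t_0]$, the estimates in (a)--(d) follow from the bounds above after enlarging $C$. This proves Theorem~\ref{thm:large}.\qed

\end{document}
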